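\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{{\mathbb R}}
\let \f=\varphi
\let \e=\varepsilon
\let \s=\sigma
\let \la=\lambda

\begin{document}
\title[Modular inequalities and regularity]
{On modular inequalities and the regularity of minimizers in
Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded minimizers of $\int\f(x,|\nabla u|)$, with one
dummy variable added, satisfy Harnack's inequality if and only if $\f$
satisfies a modular doubling condition and a modular Poincar\'e
inequality. These conditions also give H\"older continuity and higher
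integrability. The same method shows that $p(x)$-harmonic functions are
H\"older continuous whenever the maximal operator is bounded on
$L^{p(\cdot)}$. For general $\f$, boundedness of the maximal operator
implies neither continuity nor local boundedness of minimizers. This
answers a question of Adamadze, Balci and Diening.
\end{abstract}

\keywords{Modular inequality, maximal function, Harnack's inequality,
variable~$L^p$, Musielak-Orlicz space}
\subjclass[2020]{Primary 35B65, 42B25; Secondary 46E30, 49N60}
\maketitle

\section{Introduction}
Let $\f:\R^n\times[0,\infty)\to[0,\infty)$ be measurable in $x$, convex
in $t$ and positive for $t>0$. We assume throughout that for some
$1<p_-\le p_+<\infty$,
\begin{equation}\label{growth}
s^{p_-}\f(x,t)\le\f(x,st)\le s^{p_+}\f(x,t)\qquad(s\ge1),
\end{equation}
and that $\f(\cdot,1)$ and $\f^*(\cdot,1)$ are locally integrable, where
$\f^*(x,s)=\sup_t(st-\f(x,t))$. The Musielak-Orlicz space $L^\f(\R^n)$
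is defined by the norm
$$\|f\|_{L^\f}=\inf\Big\{\la>0:\int_{\R^n}\f(x,|f(x)|/\la)dx\le1\Big\}.$$
The basic examples are $w(x)t^p$, the double phase function
$t^p+a(x)t^q$, and $t^{p(x)}$, which gives the space $L^{p(\cdot)}$.

Much of the interest in these spaces comes from the energy
$$I(u,E)=\int_E\f(x,|\nabla u|)dx.$$
A function $u\in W^{1,1}_{loc}(\Omega)$ of locally finite energy is a
\emph{$K$-quasiminimizer} in an open set $\Omega$ if
$$I(u,\{u\ne v\})\le K\,I(v,\{u\ne v\})$$
whenever $v-u\in W^{1,1}$ has compact support in $\Omega$. It is a
\emph{minimizer} if $K=1$. A basic problem is to find the functions $\f$
for which the De Giorgi-Nash-Moser theory is valid. This means that
quasiminimizers are H\"older continuous, and that non-negative ones
satisfy Harnack's inequality
\begin{equation}\label{har}
\sup_Bu\le c\,\big(\inf_Bu+r_B\big).
\end{equation}
Here $r_B$ is the radius of the ball $B$. Suprema, infima and
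oscillations are always essential.

Two kinds of sufficient conditions are known. For $\f=w(x)t^p$ one
assumes that $w\in A_p$ or, more generally, that $w$ is doubling and
supports a Poincar\'e inequality \cite{FKS,HKM,KS,KZ}. In the
non-homogeneous case one compares $\f(x,t)$ with $\f(y,t)$ pointwise for
nearby $x$ and $y$. See \cite{Al} for log-H\"older continuous exponents,
\cite{BCM} for the double phase, and \cite{HHK,HHL,HHT} for general~$\f$.

It has recently been proposed to unify these theories by means of the
maximal operator $Mf(x)=\sup_{B\ni x}|f|_B$, where
$f_B=|B|^{-1}\int_Bf$. Its boundedness on $L^{p(\cdot)}$ is characterized
in \cite{Di,Le2}. It does not require the continuity of $p$, but it
implies the Muckenhoupt condition
\begin{equation}\label{muck}
\|\chi_B\|_{L^{p(\cdot)}}\|\chi_B\|_{L^{p'(\cdot)}}\le c|B|.
\end{equation}
Under the double phase analogue of (\ref{muck}), H\"older continuity was
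proved by Adamadze, Diening, Kopaliani and Ok \cite{ADKO}; see \cite{TN}
for Harnack's inequality. For $t^{p(x)}$, Adamadze, Balci and Diening
\cite{ABD} derived local boundedness and higher integrability from
(\ref{muck}) and a decay condition, and left H\"older continuity open.
They set H\"older continuity and higher integrability for general $\f$
as the goal of the theory. They also asked whether the boundedness of $M$
on $L^\f$ makes minimizers locally bounded or continuous.

The energy, however, is a modular rather than a norm, and Lerner
\cite{Le1} showed that the modular inequality for $M$ fails for every
non-constant exponent. So one has to decide which modular inequalities
regularity actually requires. Set
$$\mu_t(E)=\int_E\f(x,t)dx.$$
For a ball $B$ and a level $t>0$, consider the doubling condition
\begin{equation}\label{D}
\mu_t(2B)\le A\mu_t(B)
\end{equation}
and the weak type modular Poincar\'e inequality: for all
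$v\in W^{1,1}(\s B)$,
\begin{equation}\label{P}
\min\big\{\mu_t(B\cap\{v\le0\}),\,\mu_t(B\cap\{v\ge tr_B\})\big\}
\le A\,I(v,\s B).
\end{equation}
For $d>n$ we regard $\f$ as a function on $\R^d\times[0,\infty)$ that
does not depend on the last $d-n$ space variables. The energy then
involves the full gradient in $\R^d$. Our main result is the following
characterization.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are $A,\s\ge1$ and $r_0>0$ such that (\ref{D}) and
(\ref{P}) hold whenever $B\subset\R^n$, $r_B\le r_0$ and
$1\le t\le1/r_B$.
\item[(ii)] There are $c,r_0>0$ such that (\ref{har}) holds for every
ball $B\subset\R^{n+1}$ with $r_B\le r_0$ and every minimizer
$u:2B\to[0,1]$.
\item[(iii)] For each $d\ge n$ and $K\ge1$, the same is true for
$K$-quasiminimizers in balls of $\R^d$.
\end{enumerate}
If they hold, then every locally bounded $K$-quasiminimizer in an open
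subset of $\R^d$, $d\ge n$, satisfies
$$u\in C^{0,\alpha}_{loc}\qquad\text{and}\qquad
\f(x,|\nabla u|)|\nabla u|^\e\in L^1_{loc},$$
where $\alpha,\e>0$ depend only on $d,p_\pm,A,\s$ and $K$.
\end{theorem}

For the Laplacian on a manifold, doubling and the Poincar\'e inequality
characterize the parabolic Harnack inequality, by the theorem of
Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC}. Hebisch and Saloff-Coste
\cite{HS} showed that the latter is equivalent to the elliptic Harnack
inequality with one more variable. Theorem \ref{main} is a non-linear,
non-homogeneous counterpart of these results. The extra variable in (ii)
cannot be omitted (Remark \ref{extra}). The main difficulty is that there
is no single underlying measure. Condition (i) does not compare $\mu_t$
with Lebesgue measure, and distant levels are related only through
(\ref{growth}).

The next theorem deals with quasiminimizers that are not assumed to be
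bounded.

\begin{theorem}\label{jensen}
Suppose that
\begin{equation}\label{J}
\int_B\f(x,f_B)dx\le A\int_B\big(\f(x,f)+\f(x,1)\big)dx
\end{equation}
for all balls $B$ and all $f\ge0$ with $\int_B\f(x,f)dx\le1$. Then every
$K$-quasiminimizer $u$ in $\Omega\subset\R^n$ belongs to
$C^{0,\alpha}_{loc}$, and $\f(x,|\nabla u|)\in L^{1+\e}_{loc}$. If
$u\ge0$, then (\ref{har}) holds whenever $4B\Subset\Omega$ and
$I(u,4B)+\mu_1(4B)\le\delta$. The positive constants
$\alpha,\e,\delta,c$ depend only on $n,p_\pm,A$ and $K$.

For $\f=t^{p(x)}$, condition (\ref{muck}) implies (\ref{J}). In
particular, these conclusions hold whenever $M$ is bounded on
$L^{p(\cdot)}(\R^n)$.
\end{theorem}

Inequality (\ref{J}) also holds for $w(x)t^p$ with $w\in A_p$, for the
double phase functions of \cite{ADKO}, and under the conditions (A0) and
(A1) of \cite[Ch.~4]{HH}. Thus one proof covers all these models. In
general (\ref{J}) cannot be replaced by the norm inequality for $M$, so
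the question of \cite{ABD} has a negative answer.

\begin{theorem}\label{counter}
Let $n\ge4$. There is $\f$ such that $L^\f(\R^n)=L^2(\R^n)$ with
equivalent norms, $\f(x,1)\equiv1/2$, and some minimizer is not locally
bounded. There is also $\f$ with $L^\f(\R^n)=L^2(\R^n)$ that admits a
bounded minimizer with no continuous representative.
\end{theorem}

\section{Proofs}
We call a constant \emph{structural} if it depends only on the dimension
and on $p_\pm,A,\s,K$. The letter $c$ denotes such constants. We begin
with some elementary facts.

First, if (\ref{D}) and (\ref{P}) hold for $(B,t)$, then they hold for
$(B,st)$, $1/L\le s\le L$, with the constant $L^{p_+}A$. This follows
from (\ref{growth}) on replacing $v$ by $v/s$. We refer to it as a
\emph{change of level}.

Second, let $u$ be a quasiminimizer and $w=(\pm u-k)_+$. For concentric
balls $B_\rho\subset B_R\subset\Omega$ we have Caccioppoli's inequality
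\begin{equation}\label{cacc}
I(w,B_\rho)\le c\int_{B_R}\f\Big(x,\frac{w}{R-\rho}\Big)dx.
\end{equation}
Indeed, comparing $\pm u$ with $\pm u-\eta w$ for a cut-off function
$\eta$ gives
$$I(w,B_s)\le cI(w,B_{s'}\setminus B_s)
+c\int_{B_R}\f\Big(x,\frac w{s'-s}\Big)dx$$
for $\rho\le s<s'\le(\rho+R)/2$, and one fills the hole and iterates
\cite[Lemma 6.1]{Gi}. We shall also use De Giorgi's lemma
\cite[Lemma 7.1]{Gi}: if $0\le m_{j+1}\le cb^jm_j^{1+\kappa}$ and $m_0$
is small in terms of $c,b,\kappa>0$, then $m_j\to0$.

Third, suppose that sets $Z_j$, $J<j\le2J$, satisfy
$\mu_{2^jt}(Z_j)\le m$, and let $g=J^{-1}\sum_j2^jt\chi_{Z_j}$. Since
$g\le2J^{-1}\max_j2^jt\chi_{Z_j}$, we get from (\ref{growth}) that
\begin{equation}\label{aver}
\int\f(x,g)dx\le2^{p_+}J^{1-p_-}m,\qquad
\mu_t\Big(\bigcup_jZ_j\Big)\le2^{-J}m.
\end{equation}
The idea of gaining the factor $J^{1-p_-}$ by averaging over dyadic
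levels is taken from Keith and Zhong \cite{KZ}.

We say that $u$ is \emph{controlled} in $\Omega\subset\R^n$ if it is a
bounded $K$-quasiminimizer there, and (\ref{D}), (\ref{P}) hold for
$(B',t)$ whenever
$$B'\subset B\subset\Omega\qquad\text{and}\qquad
1\le t\le1+r_B^{-1}\osc_Bu.$$
Then $\pm u+k$ is controlled as well. A level $t\ge1$ is
\emph{available} in $B\subset\Omega$ if $tr_B\le c\osc_Bu$. In this case,
by a change of level, (\ref{D}) and (\ref{P}) hold at the level $t$ for
all balls $B'\subset B$, with a structural constant. Moreover,
\begin{equation}\label{low}
\mu_t(B)\le c\,(r_B/r_{B'})^N\mu_t(B')\qquad(B'\subset B)
\end{equation}
with structural $N$. To see this, join $B'$ to $B$ by an increasing chain
of balls whose radii grow at most by the factor $3/2$. Each of them lies
in the double of the preceding one.

\begin{lemma}\label{mass}
Let $u$ be controlled in $\Omega$ and non-negative in
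$2B\subset\Omega$. Let $h\ge r=r_B$, $t=h/r$ and $\inf_Bu<h/2$. Then
\begin{equation}\label{mass1}
\mu_t(2B\cap\{u<h\})\ge\e_0\mu_t(2B)
\end{equation}
with structural $\e_0>0$. If also $2\s B\Subset\Omega$, then
\begin{equation}\label{mass2}
\mu_t(B\cap\{u\ge2h\})\le c\,I((2h-u)_+,2\s B).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial if $u<h$ a.e. in $2B$. So we may assume that $t$
is available in $2B$. Put
$$B_j=(1+2^{-j})B,\qquad k_j=(1+2^{-j})h/2,\qquad E_j=B_j\cap\{u<k_j\},$$
and $m_j=\mu_t(E_j)/\mu_t(2B)$. These numbers are bounded away from zero,
since $\inf_Bu<h/2$. Let $\tilde B_j$ be the ball halfway between
$B_{j+1}$ and $B_j$, and let $v=(k_j-u)_+$. As $v\le h$, (\ref{cacc})
gives
$$I(v,\tilde B_j)\le c2^{jp_+}\mu_t(E_j).$$

Given $s\ge\s$, cover $B_{j+1}$ by balls $B'$ of radius
$\rho=2^{-j-2}r/s$ so that the balls $\s B'$ lie in $\tilde B_j$ and have
bounded overlap. By (\ref{growth}) and (\ref{low}),
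$$\mu_{st}(B'\cap E_j)\le c_12^{jN}s^{N+p_+}m_j\,\mu_{st}(B').$$
Take $s=(2c_12^{jN}m_j)^{-\kappa}$ with $\kappa=1/(N+p_+)$, and suppose
first that $s\ge\s$. Then $v$ vanishes on at least half of $B'$ with
respect to $\mu_{st}$, while $v\ge k_j-k_{j+1}=st\rho$ on $E_{j+1}$. If
$|B'\cap E_{j+1}|>0$, it follows that $\osc_{B'}u\ge st\rho$. Hence
(\ref{P}) applies to $(B',st)$, and
$$s\mu_t(B'\cap E_{j+1})\le\mu_{st}(B'\cap E_{j+1})\le A\,I(v,\s B').$$
Summing over $B'$, we obtain
$$m_{j+1}\le c2^{jp_+}s^{-1}m_j\le c2^{j(p_++1)}m_j^{1+\kappa}.$$
This also holds when $s<\s$, because $m_{j+1}\le m_j$. Since
$m_j\not\to0$, De Giorgi's lemma shows that $m_0\ge\e_0$, which is
(\ref{mass1}).

Now apply (\ref{P}) to $(2B,t)$ and the function $2(\min\{u,2h\}-h)$. By
(\ref{mass1}), the minimum in (\ref{P}) is at least
$\e_0\mu_t(B\cap\{u\ge2h\})$. This gives (\ref{mass2}).
\end{proof}

Part (a) of the next lemma is a clustering statement in the spirit of
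\cite{DGV}. Part (b) is the key step. It replaces both De Giorgi's
isoperimetric lemma and Moser's logarithmic estimate.

\begin{lemma}\label{expand}
Let $u$ be controlled in $\Omega$ and non-negative in
$8\s B\subset\Omega$, and let $r=r_B$.
\begin{enumerate}
\item[(a)] Let $h\ge r$, $t=h/r$ and $\beta>0$. If
$\mu_t(B\cap\{u\ge2h\})\ge\beta\mu_t(B)$, then $u\ge h/2$ on a ball of
radius $\gamma r$ contained in $2B$. Here $\gamma>0$ depends only on
$\beta$ and structural constants.
\item[(b)] There is a structural $\theta>0$ such that
$$\inf_{\la B}u\le c\la^{-\theta}\big(\inf_Bu+r\big)\qquad(0<\la\le1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $2^j\ge8\sqrt n$, let ${\mathcal Q}_j$ consist of those closed cubes
of a grid with side $2^{-j}r$ that meet $2\s B$. For
$Q\in{\mathcal Q}_j$, let $B_Q$ be the concentric ball of radius
$2^{1-j}\sqrt n\,r$. It contains $Q$ and its neighbors. For each $j$ the
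balls $2\s B_Q$ lie in $4\s B$ and have bounded overlap.

Consider any $h\ge r$ such that
\begin{equation}\label{both}
\inf_Bu<h/2\qquad\text{and}\qquad|B\cap\{u\ge2h\}|>0.
\end{equation}
Then $t=h/r$ is available in $8\s B$. Call $Q$ \emph{low} if
$\inf_Qu<h/2$. Applying (\ref{mass2}) to the balls $B_Q$, and then
(\ref{cacc}) and (\ref{low}), we get
\begin{equation}\label{sum}
\sum_{\text{low }Q\in{\mathcal Q}_j}\mu_{2^jt}(B_Q\cap\{u\ge2h\})
\le cI((2h-u)_+,4\s B)\le c\mu_t(B).
\end{equation}

(a) We may assume that $\inf_Bu<h/2$, so that (\ref{both}) holds. If all
cubes of ${\mathcal Q}_j$ that meet $B$ are low, then (\ref{sum}) gives
$2^j\beta\le c$. Hence for some $j=j(\beta)$ one of them is not low, and
we take the ball inscribed in it.

(b) By iteration, it suffices to treat $\la=1/2$. Let $J$ be a large
structural integer, to be fixed below, and put $m=\inf_Bu+r$. The
families ${\mathcal Q}_j$, $J<j\le2J$, contain together at most
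$\nu=\nu(J,n,\s)$ cubes. The intervals $[h/2,2h)$ with $h=4^im$,
$1\le i\le\nu+1$, are disjoint. So one of them contains none of the
numbers $\inf_Qu$, and we fix the corresponding $h$. Each cube is now
either low or \emph{high}, the latter meaning that $\inf_Qu\ge2h$.

We claim that $\inf_{\frac12B}u<2h$, which will prove (b). Suppose not.
Then (\ref{both}) holds. Let $G_j$ be the union of the high cubes of
${\mathcal Q}_j$, and let $Z_j$ be the union of the low cubes of
${\mathcal Q}_j$ that touch $G_j$. If $Q$ is one of the latter, then
$2^jt$ is available in $B_Q$, and $B_Q$ contains a high cube. By
(\ref{low}),
$$\mu_{2^jt}(Q)\le c\mu_{2^jt}(B_Q\cap\{u\ge2h\}).$$
Thus (\ref{sum}) gives $\mu_{2^jt}(Z_j)\le c\mu_t(B)$. Here and below $c$
does not depend on $J$. Define
$$v_j(x)=\big(h-2^jt\dist(x,G_j)\big)_+,\qquad
v=\frac1J\sum_{J<j\le2J}v_j.$$
The function $v_j$ equals $h$ on $G_j$ and vanishes on the low cubes that
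do not touch $G_j$. Hence $|\nabla v_j|\le2^jt\chi_{Z_j}$ a.e. in
$2\s B$.

We have $v=h$ on $\frac14B$, and $v=0$ a.e. on
$(2B\cap\{u<h\})\setminus\bigcup Z_j$. By (\ref{mass1}) and (\ref{aver}),
the last set has $\mu_t$-measure at least $\e_0\mu_t(B)/2$ if $J$ is
large. Apply (\ref{P}) to $(2B,t)$ and the function $2v$. Together with
(\ref{low}) and (\ref{aver}), this yields
$$\mu_t(B)\le cI(v,2\s B)\le cJ^{1-p_-}\mu_t(B).$$
Since $p_->1$, we get a contradiction for large $J$.
\end{proof}

The passage to Harnack's inequality follows the classical pattern
(cf.~\cite{DT}).

\begin{lemma}\label{harnack}
Let $u$ be controlled in $\Omega$. If $u\ge0$ in $2B\subset\Omega$, then
(\ref{har}) holds with a structural constant. Moreover, for some
structural $\alpha>0$ and all balls $B\subset\Omega$,
\begin{equation}\label{hold}
\osc_{\la B}u\le c\la^\alpha(\osc_Bu+r_B)\qquad(0<\la\le1).
\end{equation}
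\end{lemma}

\begin{proof}
Assume first that $u\ge0$ in $40\s B\subset\Omega$. Put $r=r_B$,
$m=\inf_Bu+r$ and $S(s)=\sup_{sB}u$. We may suppose that $S(1)\ge4r$. Let
us show that for $1\le s<s+2\tau\le2$,
\begin{equation}\label{step}
S(s+2\tau)\le\tfrac54S(s)\quad\Longrightarrow\quad
S(s)\le c\tau^{-\theta}m.
\end{equation}
Write $S=S(s)$, and choose a ball $B'$ of radius $\tau r$, centered in
$sB$, with $\sup_{B'}u\ge S$. The function $\frac54S-u$ is non-negative
in $2B'$, and its infimum over $B'$ is at most $S/4$. Applying
(\ref{mass1}) to it with $h=3S/4$, and using (\ref{growth}), we get
$$\mu_t(2B'\cap\{u>S/2\})\ge6^{-p_+}\e_0\mu_t(2B'),\qquad
t=\frac{S}{8\tau r}.$$
By Lemma \ref{expand}(a) for $2B'$ and $h=S/4$, we have $u\ge S/8$ on a
ball $B(x,\gamma\tau r)$ with $x\in3B$ and structural $\gamma$. Since
$B(x,4r)\supset B$, Lemma \ref{expand}(b) for $B(x,4r)$ gives
(\ref{step}).

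Take $\tau_i=\tau_0(4/5)^{i/\theta}$ with $\sum_{i\ge0}2\tau_i=1$, and
set $s_0=1$, $s_{i+1}=s_i+2\tau_i$. As $u$ is bounded, there is a first
$i$ with $S(s_{i+1})\le\frac54S(s_i)$. For this $i$,
$$(5/4)^iS(1)\le S(s_i)\le c(5/4)^im,$$
which proves (\ref{har}).

If we only know that $u\ge0$ in $2B\subset\Omega$, we apply this along
chains of overlapping balls of radius $r/(40\s)$ centered in $B$.
Finally, (\ref{har}) for $u-\inf_{2B}u$ and $\sup_{2B}u-u$ gives
$\osc_Bu\le\frac{c-1}{c+1}\osc_{2B}u+2r$, and (\ref{hold}) follows by
iteration.
\end{proof}

\begin{lemma}\label{meyers}
If $u$ is controlled in $\Omega$, then
$\f(x,|\nabla u|)|\nabla u|^\e\in L^1_{loc}(\Omega)$ for some structural
$\e>0$.
\end{lemma}

\begin{proof}
By (\ref{hold}) we may take $u$ continuous. Let $U_t$ be the open set of
those $x\in\Omega$ for which $\osc_{B(x,r)\cap\Omega}u>tr$ for some
$r>0$. On $\Omega\setminus U_t$ the function $u$ is $t$-Lipschitz. Let
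$u_t$ be a $t$-Lipschitz extension from this set to $\R^n$. Then
$\nabla u=\nabla u_t$ a.e. outside $U_t$, and in particular
$|\nabla u|\le t$ there.

Fix a ball $B(x_0,4R)\Subset\Omega$. For $x\in U_t\cap B(x_0,3R)$, let
$r$ be the supremum of the radii in the definition of $U_t$, and call
$B=B(x,r)$ a \emph{$t$-ball}. Since $r\le t^{-1}\osc_\Omega u$, all balls
used below lie in $B(x_0,4R)$ once $t\ge t_0$, where $t_0\ge1$ is large.
We have $\osc_Bu=tr$ and $\osc_{\la B}u\le\la tr$ for $\la\ge1$. Hence
$t$ is available in $20\s B$, and (\ref{cacc}), (\ref{low}) give
\begin{equation}\label{up}
I(u,10\s B)+\mu_t(10\s B)\le c\mu_t(B).
\end{equation}

Apply (\ref{hold}) at the points of $\overline B$ where $u$ is least and
greatest. We find a number $k$ and two balls in $2B$, of radius $r/c$,
such that $u\le k$ on the first and $u\ge k+tr/2$ on the second. By
(\ref{low}), and by (\ref{P}) for $(2B,t)$ and $4(v-k)$, there is a
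structural $\gamma>0$ such that for $v\in W^{1,1}(2\s B)$,
\begin{equation}\label{down}
\mu_t(2B\cap\{v\ne u\})\le\gamma\mu_t(B)\quad\Longrightarrow\quad
\mu_t(B)\le cI(v,2\s B).
\end{equation}

Now fix a $t$-ball $B$ centered in $B(x_0,2R)$, put $D=2\s B$, and let
$s\ge4\s t$. The radius $\rho$ of an $s$-ball centered in $D$ satisfies
$s\rho\le t(2\s r+\rho)$, so $\rho\le r$. By Vitali's lemma there are
$s$-balls $B_i$ such that the balls $2\s B_i\subset2D$ are disjoint and
the balls $10\s B_i$ cover $D\cap U_s$. Using (\ref{up}), and
(\ref{down}) with $v=u$, we get
$$\mu_s(D\cap U_s)\le c\sum_i\mu_s(B_i)\le cI(u,2D)\le c\mu_t(B).$$
Thus, for large $J$, (\ref{aver}) applies to $Z_j=D\cap U_{2^jt}$. The
function $v=J^{-1}\sum_{J<j\le2J}u_{2^jt}$ equals $u$ on
$D\setminus\bigcup Z_j$. With $L=4^J$ and $g$ as in (\ref{aver}), it
satisfies
$$|\nabla v|\le|\nabla u|\chi_{\{t/L<|\nabla u|\le Lt\}}+t/L+g
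\qquad\text{a.e. in }D.$$
By (\ref{down}),
$$\mu_t(B)\le cI\big(u,D\cap\{t/L<|\nabla u|\le Lt\}\big)
+c(L^{-1}+J^{1-p_-})\mu_t(B).$$
We fix a structural $J$ so large that the last term can be absorbed.

Let $F(t,\rho)=I(u,B(x_0,\rho)\cap\{|\nabla u|>t\})$. For $\rho\le2R$,
cover $U_t\cap B(x_0,\rho)$ by Vitali's lemma as above, and sum the last
estimate and (\ref{up}). With $\rho'=\rho+2\s t^{-1}\osc_\Omega u$, we
obtain
$$F(Lt,\rho)\le c\big(F(t/L,\rho')-F(Lt,\rho')\big),$$
and therefore $F(Lt,\rho)\le\frac c{c+1}F(t/L,\rho')$. Iterate this along
$t=L^{2i}t_0$. The increments of $\rho$ add up to less than $R$ if $t_0$
is large. Hence $F(t,R)=O(t^{-2\e})$ as $t\to\infty$ for a structural
$\e>0$, and the lemma follows.
\end{proof}

We turn to the theorems. Points of $\R^{n+1}$ will be written as $(x,y)$.
Let $X\subset\R^n$, and let $Y$ be an interval with $r\le|Y|\le8r$.
Suppose that $\int_Y|\partial_yv(x,y)|dy\ge\gamma tr$ for a.e. $x\in X$.
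Then Jensen's inequality in $y$ gives
\begin{equation}\label{line}
r\mu_t(X)\le c_\gamma I(v,X\times Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(iii). We first show that (i) passes from $\R^n$ to
$\R^{n+1}$, with $2\s$ in place of $\s$. A ball of radius $r$ in
$\R^{n+1}$ lies between $\frac12B\times\frac12Y$ and $B\times Y$, where
$B$ and $Y$ are its projections. So (\ref{D}) is inherited.

To check (\ref{P}), put $h=tr$, and let $E_0$ and $E_1$ be the subsets of
$B\times Y$ where $v\le0$ and $v\ge h$, respectively. Let $W$ be the set
of $x\in B$ with $\int_Y|\partial_yv|dy\ge h/4$. Let $X_i$ be the set of
$x\in B\setminus W$ for which the section of $E_i$ over $x$ has positive
length. Up to a null set, $E_i\subset(W\cup X_i)\times Y$, and
$r\mu_t(W)\le cI(v,B\times Y)$ by (\ref{line}). Also, $v\le h/4$ a.e. on
$X_0\times Y$ and $v\ge3h/4$ a.e. on $X_1\times Y$. Applying (\ref{P}) to
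$2v(\cdot,y)-h/2$ and integrating over $Y$, we get
$$r\min_i\mu_t(X_i)\le cI(v,\s B\times Y).$$
This proves (\ref{P}) in $\R^{n+1}$. By induction, (i) holds in every
$\R^d$, $d\ge n$.

By a change of level, a bounded quasiminimizer in a ball of radius at
most $\min\{r_0,1\}$ is controlled there. The constants are structural if
its oscillation is at most $1$. So Lemma \ref{harnack} gives (iii). It
also shows that a locally bounded quasiminimizer is continuous, and hence
has oscillation at most $1$ near each point. The last assertion of the
theorem now follows from Lemmas \ref{harnack} and \ref{meyers}.

The implication (iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). Constants now depend on the constant in (ii). Let
$Z$ be the product of a ball and an interval, and let $w\in W^{1,1}(Z)$
have finite energy and values in $[0,h]$. Among the functions in
$W^{1,1}(Z)$ with the same traces as $w$ on the two bases of $Z$, there
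is one of least energy with values in $[0,h]$. Indeed, a minimizing
sequence can be truncated. Its gradients are uniformly integrable, since
$$s|\xi|\le\f(x,|\xi|)+s^{p_-/(p_--1)}\f^*(x,1)\qquad(s\ge1),$$
and the energy is weakly lower semicontinuous in $W^{1,1}$ by convexity.
We denote this function by $u$. It is a minimizer in $Z$.

Let $B=B(x_0,r)$ with $r$ small, and let $h=tr$. By a change of level, it
suffices to consider $t_0\le t\le1/(2r)$, where $t_0$ is a large
constant.

To prove (\ref{P}) with $\s=2$, we may assume that $0\le v\le h$ and
$I(v,2B)<\infty$. Take $Z=2B\times(-2r,2r)$ and $w(x,y)=v(x)$. Then
$I(u,Z)\le4rI(v,2B)$. Apply (\ref{har}) on the ball with center $(x_0,0)$
and radius $r$. On this ball either $u\le h/2$, or
$u\ge h/(2c)-r\ge h/(4c)$. In the first case (\ref{line}) applies to $u$
with $X=B\cap\{v=h\}$, and in the second with $X=B\cap\{v=0\}$. In both
cases we obtain (\ref{P}).

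To prove (\ref{D}), take $Z=8B\times(0,8r)$ and
$$w(x,y)=\big(h-t\dist(x,B)\big)_+\Big(1-\frac y{8r}\Big).$$
Then $I(u,Z)\le cr\mu_t(2B)$. On $Z'=B\times(-8r,8r)$ define
$\tilde v(x,y)=2h-v(x,-y)$. Since $u=h$ on $B\times\{0\}$, we can extend
$u$ to a function in $W^{1,1}(Z')$ with $\tilde u=u$.

This extension is a minimizer in $Z'$. Indeed, if $v-u$ has compact
support in $Z'$, then $v_1=(v+\tilde v)/2$ equals $h$ on $B\times\{0\}$
and equals $u$ near $\partial Z'$. So, extended by $u$, it competes with
$u$ in $Z$. By symmetry and convexity,
$I(u,Z')\le I(v_1,Z')\le I(v,Z')$.

We have $0\le u\le2h\le1$ in $Z'$, and $u\ge h$ for $y<0$. By
(\ref{har}), $h\le c(u+r)$ on the ball with center $(x_0,0)$ and radius
$r/2$. Now apply (\ref{har}) along chains of boundedly many balls of
radius $r/8$ centered on $4B\times\{r/4\}$; their doubles lie in $Z$. We
get $h\le c(u+r)$ on $4B\times(r/8,3r/8)$, and so $u\ge h/(2c)$ there if
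$t_0$ is large. As $u$ vanishes on the upper base, (\ref{line}) gives
$$r\mu_t(4B)\le cI(u,Z)\le cr\mu_t(2B).$$
This is (\ref{D}) for the ball $2B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jensen}]
We may assume that $A\ge1$. Let $f\ge0$ and $f_B\ge t\ge1$. If
$\int_B\f(x,2Af)dx\le1$, then (\ref{J}) for $2Af$ gives
$2A\mu_t(B)\le A\int_B\f(x,2Af)dx+A\mu_t(B)$. Hence in all cases
\begin{equation}\label{J1}
\min\{1,\mu_t(B)\}\le c\int_B\f(x,f)dx\qquad(f_B\ge t\ge1).
\end{equation}
Following \cite{Le1}, we test this with a multiple of $\chi_E$, where
$E\subset B$, and get
\begin{equation}\label{Ainf}
(|E|/|B|)^{p_+}\mu_t(B)\le c\mu_t(E)\qquad(t\ge1,\ \mu_t(B)\le1).
\end{equation}
Next, for all $f$ and all $t\ge1$,
\begin{equation}\label{weak}
\min\{1,\mu_t(\{Mf>t\})\}\le c\int_{\R^n}\f(x,|f|)dx.
\end{equation}
Indeed, we may assume that the integral is small. Each point of
$\{Mf>t\}$ is the center of a ball with $2^n|f|_B>t$. By (\ref{J1}), this
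ball satisfies $\mu_t(B)\le c\int_B\f(x,|f|)dx$, and we conclude by
Besicovitch's covering theorem.

Recall the standard estimate
\begin{equation}\label{point}
|v-v_B|\le cr_BM(|\nabla v|\chi_B)\quad\text{a.e. in }B,
\end{equation}
in which $v_B$ may be omitted if $v$ vanishes on half of $B$. On one of
the two sets in (\ref{P}) we have $|v-v_B|\ge tr_B/2$. Therefore
(\ref{Ainf})--(\ref{point}) show that
\begin{equation}\label{range}
\text{(\ref{D}), (\ref{P}) hold with $\s=1$ if $t\ge1$ and
$\mu_t(2B)\le1$.}
\end{equation}

We also need a Faber-Krahn inequality. Let $v\ge0$ and
$I(v,B)\le\delta$. Suppose that $E=B\cap\{v>0\}$ has measure
$\rho^n\le|B|/2$, where $\rho>0$. If $\delta\le1$ is small, then
\begin{equation}\label{FK}
\int_B\f(x,v/\rho)dx\le cI(v,B)+\mu_1(E).
\end{equation}
For the proof we use Maz'ya's truncations
$v_i=\min\{(v-2^{i-1}\rho)_+,2^{i-1}\rho\}$, $i\ge0$. The ball $B$ is a
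union of balls of measure $2|E|$, and $v_i$ vanishes on half of each of
them. So $v_i\le c\rho M(|\nabla v_i|\chi_B)$, and (\ref{weak}) gives
$$\mu_{2^i}(B\cap\{v>2^i\rho\})\le cI(v_i,B).$$
Summing over $i$ yields (\ref{FK}).

Now let $2B\Subset\Omega$ and $I(u,2B)+\mu_1(2B)\le\delta$. Put $r=r_B$,
and define $T\ge1$ by $\mu_T(2B)=1$. We claim that
\begin{equation}\label{bound}
\osc_Bu\le cTr.
\end{equation}
Assume that $0$ is a median of $u$ on $2B$. For a large $L$, set
$$B_j=(1+2^{-j})B,\qquad k_j=(1-2^{-j})LTr,\qquad E_j=B_j\cap\{u>k_j\},$$
$$m_j=\frac1L\int_{B_j}\f\big(x,(u-k_j)_+/r\big)dx.$$
By (\ref{FK}), $m_0\le c/L$. On $E_{j+1}$ we have
$u-k_j\ge2^{-j-1}LTr$. Hence, by (\ref{Ainf}) and (\ref{growth}),
$$(|E_{j+1}|/|B|)^{p_+}\le c\mu_T(E_{j+1})\le c2^{jp_+}m_j.$$
In particular, $|E_{j+1}|\le|E_1|\le|B|/2$ if $L$ is large. So (\ref{FK})
applies to $v=(u-k_{j+1})_+$ on $B_{j+1}$. Together with (\ref{cacc}), it
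gives
$$m_{j+1}\le\frac cL\Big(\frac{|E_{j+1}|}{|B|}\Big)^{1/n}
\big(I(v,B_{j+1})+\mu_T(E_{j+1})\big)
\le c4^{jp_+}m_j^{1+1/(np_+)}.$$
For a structural $L$, De Giorgi's lemma yields $u\le LTr$ on $B$. The
same applies to $-u$, and (\ref{bound}) follows.

Let $4B_*\Subset\Omega$ and $I(u,4B_*)+\mu_1(4B_*)\le\delta$. Every point
of $\Omega$ is the center of such a ball. Estimate (\ref{bound}) holds
for all $B\subset2B_*$, and $B'\subset B$ implies $\mu_T(2B')\le1$. By
(\ref{range}) and a change of level, $u$ is controlled in $2B_*$ with
structural constants. Lemma \ref{harnack} now gives Harnack's inequality
and H\"older continuity.

By (\ref{Ainf}), $w=\f(\cdot,1)$ is locally an $A_\infty$ weight. Hence
$w\in L^{1+2\eta}_{loc}$ for a structural $\eta>0$. Where
$|\nabla u|^{p_+}\le(1+w)^\eta$, we have
$\f(x,|\nabla u|)\le(1+w)^{1+\eta}$. Elsewhere $|\nabla u|\ge1$ and
$\f(x,|\nabla u|)\le|\nabla u|^{p_+(1+1/\eta)}$. So Lemma \ref{meyers}
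gives $\f(x,|\nabla u|)\in L^{1+\e}_{loc}$, with a smaller $\e$.

It remains to derive (\ref{J}) from (\ref{muck}) when $\f=t^{p(x)}$. Let
$\la=(f^{p(\cdot)})_B\le1/|B|$. If $\la\le1$, then $f_B\le2$ and
(\ref{J}) is clear. Otherwise $\la=|B|^{-\tau}$ with $0<\tau\le1$. Put
$$a=\|\chi_B\|_{L^{p(\cdot)}}^{-\tau},\qquad
b=\|\chi_B\|_{L^{p'(\cdot)}}^{-\tau}.$$
By H\"older's inequality, $(a^{p(\cdot)})_B\le\la$ and
$(b^{p'(\cdot)})_B\le\la$, while $\la\le cab$ by (\ref{muck}). Young's
inequality gives $bf_B\le2\la$. Thus $f_B\le ca$, and
$\int_B(f_B)^{p(x)}dx\le c\la|B|$, as required.
\end{proof}

In the last proof we start from a linear degenerate equation with an
unbounded solution (cf.~\cite{FSS} for examples of this kind) and fit
$\f$ to it.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $x=(x',x_n)$ and $\rho=|x'|$, and let
$\Omega=\{\rho<1,\ |x_n|<1\}$. For $2^{-j-1}<\rho\le2^{-j}$, put
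$b(\rho)=2/(5\rho)$ if $j$ is even, and $b(\rho)=\rho/(2n-22/5)$ if $j$
is odd. Define
$$U=\exp\int_\rho^1b(s)ds,\qquad
V=\exp\Big(-\int_\rho^1\frac{ds}{b(s)}\Big),\qquad
a=\frac{\rho^{2-n}V}{bU}.$$
Then $U\asymp\rho^{-1/5}$, $V\asymp\rho^{n-11/5}$ and $a\asymp1/b$. Also
$\rho^{n-2}aU'=-V$ and $V'=\rho^{n-2}aU$. Hence, if $H''=H$ and
$w=U(\rho)H(x_n)$, the field $F=a\nabla w$ is divergence-free off the
axis $\rho=0$.

We have $|w|+|\nabla w|+|F|\le c\rho^{-6/5}$, and this function belongs
to $L^2(\Omega)$ because $n-1\ge3$. For the same reason the axis can be
cut off by functions whose gradients tend to zero in $L^2$. So
$w\in W^{1,2}(\Omega)$, and $\dv F=0$ in $\Omega$.

We make two choices, with $C$ a large constant:
\begin{align*}
H&=Ce^{x_n},& u&=w,& g_0&=1;\\
H&=\sinh x_n,& u&=\arctan w,& g_0&=\rho/C.
\end{align*}
In the first case $u$ is unbounded near the axis, and
$|\nabla u|,|F|\ge2\rho^{-1/5}$. In the second, $u$ is bounded and
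continuous off the axis, it takes values close to both $\pm\pi/2$ in
every neighborhood of the origin, and $|\nabla u|,|F|\ge\rho^{4/5}/c$. In
both cases $F$ is a positive multiple of $\nabla u$. Let
$g=C'\rho^{-7/5}\in L^2(\Omega)$, with $C'$ large. Then the four numbers
$$\log\frac{|\nabla u|}{g_0},\qquad\log\frac{|F|}{g_0},\qquad
\log\frac g{|\nabla u|},\qquad\log\frac g{|F|}$$
are all comparable to $\log(2/\rho)$.

Set $\psi(x,t)=t$ if $x\notin\Omega$ or $t\notin(g_0,g)$. For
$x\in\Omega$ set $\psi(x,|\nabla u|)=|F|$, and let $\log\psi$ be affine
in $\log t$ on $[g_0,|\nabla u|]$ and on $[|\nabla u|,g]$. The slopes lie
between two positive constants. Therefore
$\f(x,t)=\int_0^t\psi(x,s)ds$ is convex and satisfies (\ref{growth}).
Moreover,
$$|\f(x,t)-t^2/2|\le g(x)^2\chi_\Omega(x)\in L^1(\R^n).$$
It follows that $\f(\cdot,1)$ and $\f^*(\cdot,1)$ are locally integrable,
and that $L^\f=L^2$ with equivalent norms. In the first case
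$\f(x,1)\equiv1/2$.

Finally, if $v$ has finite energy and $v-u$ has compact support in
$\Omega$, then $v-u\in W^{1,2}_0(\Omega)$. By convexity,
$$I(v,\Omega)-I(u,\Omega)\ge\int_\Omega F\cdot\nabla(v-u)dx=0.$$
Thus $u$ is a minimizer.
\end{proof}

\section{Concluding remarks}
\begin{remark}\label{extra}
Harnack's inequality in $\R^n$ alone does not imply condition (i). Let
$n=1$ and $\f=w(x)t^2$, where $1/w(x)=|x|\log^2(e+1/|x|)$. Minimizers
satisfy $u'=const/w$. Since $1/w$ is doubling, the non-negative ones obey
(\ref{har}). But $w$ is not doubling, as the intervals $(r,3r)$ show when
$r\to0$.
\end{remark}

\begin{remark}
Arguing as for (\ref{range}), we see that (i) holds if, for small balls,
\begin{equation}\label{expl}
\int_B\f(x,f_B)dx\le c\int_B\f(x,f)dx\qquad(f\ge0,\ 1\le f_B\le1/r_B).
\end{equation}
This is the case when $\f(x,t)\le c\f(y,t)$ for $x,y\in B$ and
$1\le t\le1/r_B$, because $\f(x,f)\ge(2f/t-1)\f(x,t/2)$. An example is
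$t^p+a(x)t^q$ with $0\le a\in C^{0,\beta}$ and $p\le q\le p+\beta$
(cf.~\cite{BCM,HHL}).

For $n=1$, condition (\ref{expl}) is also necessary for (i): apply
(\ref{P}) on $2B$ to the primitive of $f\chi_B$, and use (\ref{D})
(cf.~\cite{BBK} for weights). Thus, for a planar energy
$\int\f(x_1,|\nabla u|)$, Harnack's inequality for bounded minimizers is
equivalent to (\ref{expl}). Without the restriction on $f_B$, this is the
inequality that was shown in \cite{Le1} to force a variable exponent to
be constant.
\end{remark}

\begin{remark}
Theorem \ref{main} has a scale-invariant version. Conditions (\ref{D})
and (\ref{P}) hold for all balls and all $t>0$ if and only if
$\sup_Bu\le c\inf_Bu$ for all balls $B\subset\R^{n+1}$ and all bounded
minimizers $u\ge0$ in $2B$. Necessity is proved exactly as above. For
sufficiency, apply Lemma \ref{harnack} to $u/\tau$ and $\f(x,\tau t)$,
and let $\tau\to0$.

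For $\f=w(x)t^p$, this shows that doubling and the Poincar\'e inequality,
on which the theory of \cite{HKM} rests, are forced by Harnack's
inequality with one more variable. For $\f=t^{p(x)}$ with continuous $p$,
doubling at all levels is possible only when $p$ is constant
\cite[Remark 3.1]{Le1}. So some restriction on the levels in (i) is
unavoidable if variable exponents are to be included.
\end{remark}

\end{document}
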